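\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cN}{\overline{\mathcal{N}}}
\newcommand{\der}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\msB}{\mathscr{B}}
\newcommand{\msK}{\mathscr{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\ry}{\mathrm{y}}
\numberwithin{equation}{section}

\begin{document}

\title[Subsonic Euler-Poisson flow by one contraction]
{Subsonic solutions of the steady Euler-Poisson system in a planar nozzle by a single contraction}
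\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bae, Duan and Xie on the existence, stability and uniqueness of subsonic flows of the steady full Euler-Poisson system in a flat two dimensional nozzle with prescribed exit pressure. The only unknowns are the stream function and the electric potential. The transverse momentum equation is kept in conservation form, so the reduced system contains no derivative of the entropy or of the pseudo-Bernoulli invariant, and the energy of its linearization is a sum of squares. One contraction in $C^{1,\alpha}$ then gives existence and uniqueness together. Uniqueness holds for every $\alpha\in(0,1)$, with no additional Sobolev regularity of the entrance data.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The steady planar motion of charged particles in their own electric field, as in the hydrodynamic model of a semiconductor, is described by the Euler-Poisson system
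\begin{equation}\label{EP}
\begin{cases}
\der_1(\rho u)+\der_2(\rho v)=0,\\
\der_1(\rho u^2+p)+\der_2(\rho uv)=\rho\,\der_1\Phi,\\
\der_1(\rho uv)+\der_2(\rho v^2+p)=\rho\,\der_2\Phi,\\
\Div(\rho\bu\msB)=\rho\bu\cdot\nabla\Phi,\\
\Delta\Phi=\rho-b(\rx).
\end{cases}
\end{equation}
Here $\rx=(x_1,x_2)$ and $\der_j=\der_{x_j}$. The unknowns are the density $\rho$, the velocity $\bu=(u,v)$, the pressure $p$ and the electric potential $\Phi$, while the ion density $b$ is given. The gas is polytropic. Thus, with fixed constants $\gamma>1$ and $\mathfrak p,c_v>0$, the entropy $S$, the enthalpy $i$ and the Bernoulli function $\msB$ are defined by
\begin{equation}\label{state}
p=\mathfrak p\,e^{S/c_v}\rho^\gamma,\qquad
i(\rho,S)=\frac{\gamma p}{(\gamma-1)\rho},\qquad
\msB=\frac{|\bu|^2}{2}+i .
\end{equation}
A flow is subsonic if $|\bu|^2<c^2:=\gamma p/\rho$. In this regime \eqref{EP} couples elliptic equations with transport equations for $S$ and for the pseudo-Bernoulli invariant $\msK=\msB-\Phi$.

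One dimensional solutions of \eqref{EP} were analyzed by Luo and Xin \cite{LuoXin}. Bae, Duan and Xie proved that the subsonic ones are structurally stable, first among potential flows \cite{BDXpot} and then among two dimensional flows with vorticity and variable entropy \cite{BDX}. The second result is the subject of this paper. Its authors remark that the system for the stream function and $\Phi$ is hard to solve, and they use a Helmholtz decomposition of $\bu$ instead. This leads to three elliptic equations and two transport equations, which are solved by a contraction nested in a Schauder fixed point argument. Uniqueness takes a third argument and stronger hypotheses.

Other results on rotational subsonic flows include \cite{Weng1,BaeWeng} and those based on Weng's deformation-curl-Poisson decomposition \cite{Weng2}. That decomposition was used by Xing and Zhang \cite{XingZhang} for two dimensional convergent nozzles, with $C^{2,\alpha}$ boundary data satisfying further compatibility conditions at the corners. For irrotational flows and other boundary conditions, uniqueness without smallness was recently proved in \cite{BDXglobal}. The stream function is a standard tool for the Euler equations \cite{Chen,XieXin}. It was applied in \cite{BDXgrav} to self-gravitating flows, where the coupling has the opposite sign, with prescribed exit pressure. That work is the closest to ours in its choice of unknowns.

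In this paper we show that the stream function $\psi$, given by $\rho\bu=\nabla^\perp\psi:=(\der_2\psi,-\der_1\psi)$, yields a direct proof of the theorem of \cite{BDX}. Two observations make this possible.

The first concerns the equation for $\psi$. The usual one is the vorticity equation. It contains derivatives of $S$ and $\msK$, so comparing two solutions calls for second derivatives of the entrance data. We use the third equation of \eqref{EP} as it stands. It is an equation in divergence form whose flux involves only the values of $S$ and $\msK$. In $C^\alpha$, these are Lipschitz functions of $\psi$ with a small Lipschitz constant.

The second concerns the linearized system. Let $\phi$, $\Psi$ and $\dot\rho$ be the first order variations of $\psi$, $\Phi$ and $\rho$ about a one dimensional flow with mass flux $J_0$, speed $\bar u$ and sound speed $\bar c$. If the Poisson equation is multiplied by $J_0$, the system becomes symmetric, and its energy is
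\begin{equation*}
\int \bar u|\nabla\phi|^2+J_0|\nabla\Psi|^2+\bar u(\bar c^2-\bar u^2)\dot\rho^{\,2}\,d\rx .
\end{equation*}
This is coercive for every subsonic background.

As a result, the whole problem is one contraction for two scalar functions. No decomposition of the velocity, vorticity equation, second fixed point theorem or separate uniqueness estimate is needed. The only elliptic regularity results we quote are textbook ones for the scalar Dirichlet problem \cite{GT}.

Several ingredients are borrowed, although they are proved here. The formula for $(S,\msK)$ in terms of $\psi$ and the identity for differences in Lemma \ref{lem-transport} come from \cite{BDX}. Treating the linear system by the Lax-Milgram theorem, reflection and scaling follows \cite{BDXpot,BDX}. Our first observation is an Eulerian counterpart of the reduction of the Euler equations to one equation of divergence form in Lagrangian coordinates, for which see Chen, Chen and Feldman \cite{CCF} and also \cite{WengZhang}. Bounding iterates in a strong norm while contracting in a weaker one is a classical device.

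Section \ref{sec-main} states the problem and the main result, Theorem \ref{thm1}. Section \ref{sec-reform} derives it from Theorem \ref{thm2}, a statement about $(\psi,\Phi)$, and sets up the iteration. The linear problem is solved in Section \ref{sec-linear}, and Theorem \ref{thm2} is proved in Section \ref{sec-proof}.

\section{The Problem and Main Results}\label{sec-main}

Let $\N=(0,L)\times(0,1)$. Its entrance, exit and walls are
\[
\Gamma_0=\{0\}\times[0,1],\qquad \Gamma_L=\{L\}\times[0,1],\qquad \Gamma_w=(0,L)\times\{0,1\}.
\]

\begin{definition}
Fix $b_0,S_0,J_0,\rho_0,L>0$ and $E_0\in\R$. Suppose that
\[
\bar\rho'=\frac{\bar\rho\bar E}{\bar c^2-\bar u^2},\qquad \bar E'=\bar\rho-b_0,\qquad (\bar\rho,\bar E)(0)=(\rho_0,E_0),
\]
where $\bar u=J_0/\bar\rho$, $\bar p=\mathfrak p e^{S_0/c_v}\bar\rho^\gamma$ and $\bar c^2=\gamma\bar p/\bar\rho$, has a smooth solution with
\[
\bar\rho>0\quad\text{and}\quad \bar d:=\bar c^2-\bar u^2>0\qquad\text{on }[0,L].
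\]
Put $\bar\bu=(\bar u,0)$ and $\Phi_0=\int_0^{x_1}\bar E\,dt$. We call $(\bar\rho,\bar\bu,\bar p,\Phi_0)(x_1)$ a \emph{subsonic background solution}.
\end{definition}

The background solves \eqref{EP} with $b=b_0$. Its pseudo-Bernoulli invariant is a constant $\msB_0$, equal to its Bernoulli function on $\Gamma_0$. We fix a background solution and $\alpha\in(0,1)$. Constants denoted by $C$ depend only on $\alpha$ and on \emph{the data}, meaning $b_0,S_0,J_0,\rho_0,E_0,L$ and the gas constants.

Write $\|\cdot\|_\alpha$ and $\|\cdot\|_{1,\alpha}$ for the norms of $C^\alpha=C^\alpha(\cN)$ and $C^{1,\alpha}=C^{1,\alpha}(\cN)$. With $\delta_\rx=\min(x_2,1-x_2)$ and $\delta_{\rx,\ry}=\min(\delta_\rx,\delta_\ry)$, the weighted norms of \cite{BDX} are
\begin{align*}
\|f\|_{m,\alpha,\N}^{(k,\Gamma_w)}={}&\sum_{|\beta|\le m}\sup_{\rx\in\N}\delta_\rx^{\max(|\beta|+k,0)}|D^\beta f(\rx)|\\
&+\sum_{|\beta|=m}\sup_{\rx\ne\ry}\delta_{\rx,\ry}^{\max(m+\alpha+k,0)}\frac{|D^\beta f(\rx)-D^\beta f(\ry)|}{|\rx-\ry|^\alpha}.
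\end{align*}
We need three of them:
\[
\|f\|_{X_0}=\|f\|_{0,\alpha,\N}^{(1-\alpha,\Gamma_w)},\quad
\|f\|_{X_1}=\|f\|_{1,\alpha,\N}^{(-\alpha,\Gamma_w)},\quad
\|f\|_{X_2}=\|f\|_{2,\alpha,\N}^{(-1-\alpha,\Gamma_w)}.
\]
The space $X_m$ consists of the $f\in C^m(\N)$ with $\|f\|_{X_m}<\infty$. Norms of vectors are sums over components, so $\|f\|_{X_{m+1}}$ is equivalent to $\sup|f|+\|\nabla f\|_{X_m}$. A function on $\Gamma_0$ or $\Gamma_L$ is measured by extending it to $\N$ independently of $x_1$. This gives its H\"older norm on the segment, weighted at the end points in the case of $X_m$. For a function on $\Gamma_0\cup\Gamma_L$ the two norms are added.

To treat weighted and unweighted estimates at once, we let
\[
(Y,Y^+)\quad\text{denote either}\quad (C^\alpha,C^{1,\alpha})\quad\text{or}\quad (X_1,X_2).
\]

\begin{lemma}\label{lem-calculus}
{\rm(a)} The inclusions $X_2\subset C^{1,\alpha}\subset X_1\subset C^\alpha\subset X_0$ are continuous, and $\|fg\|_Y\le C\|f\|_Y\|g\|_Y$.

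{\rm(b)} Let $\Theta(x_1,Q)$ be smooth on $[0,L]\times\{Q\in\R^n:|Q|\le r_0\}$. If $Q,\tilde Q$ are functions on $\N$ with $\|Q\|_Y,\|\tilde Q\|_Y\le r_0$, then
\begin{multline*}
\|\Theta(\cdot,Q)-\Theta(\cdot,\tilde Q)-D_Q\Theta(\cdot,0)(Q-\tilde Q)\|_Y\\
\le C_\Theta\bigl(\|Q\|_Y+\|\tilde Q\|_Y\bigr)\|Q-\tilde Q\|_Y .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\|f\|_{X_1}\le1$ and $t=|\rx-\ry|\le\frac12$. Join $\rx$ and $\ry$ by vertical segments to their nearest points in the strip $\{t\le x_2\le1-t\}$, and join those two points by a segment. Integrating $|\nabla f|\le\delta^{\alpha-1}$ along this path gives $|f(\rx)-f(\ry)|\le(1+2/\alpha)t^\alpha$. Hence $X_1\subset C^\alpha$ and $X_2\subset C^{1,\alpha}$. The other inclusions hold because $\delta\le1$.

The definitions give $\|fg\|_{X_0}\le C\|f\|_\alpha\|g\|_{X_0}$. The space $C^\alpha$ is an algebra, and composition with a smooth function takes its bounded sets to bounded sets. By the last inequality and the product and chain rules, $X_1$ inherits both properties. Part (b) follows, because the function to be estimated is
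\[
\int_0^1\!\!\int_0^1D_Q^2\Theta(\cdot,sQ_t)[Q_t,Q-\tilde Q]\,ds\,dt,\qquad Q_t=tQ+(1-t)\tilde Q.\qedhere
\]
\end{proof}

\begin{problem}\label{prob}
Given $(b,S_{en},\msB_{en},\Phi_{bd},p_{ex})$, find $(\rho,\bu,p)\in C^1(\N)\cap C(\cN)$ with $\rho,p>0$ and $\Phi\in C^2(\N)\cap C^1(\cN)$ that solve \eqref{EP} in $\N$ and satisfy
\begin{gather}
S=S_{en},\ \ \msB=\msB_{en}\ \text{ on }\Gamma_0,\qquad v=0\ \text{ on }\Gamma_0\cup\Gamma_w,\label{bc1}\\
\Phi=\Phi_{bd}\ \text{ on }\Gamma_0\cup\Gamma_L,\qquad \der_2\Phi=0\ \text{ on }\Gamma_w,\qquad p=p_{ex}\ \text{ on }\Gamma_L.\label{bc2}
\end{gather}
\end{problem}

\begin{remark}
In \cite{BDX} the potential difference $\Phi-\Phi(0,0)=\Phi_{bd}$ is prescribed, so that $\Phi_{bd}(0,0)=0$, and the free additive constant is then fixed by $\Phi(0,0)=0$. This normalization is built into \eqref{bc2}.
\end{remark}

The size of the perturbation is
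\begin{equation}\label{sigma}
\begin{split}
\sigma={}&\|b-b_0\|_\alpha+\|(S_{en},\msB_{en})-(S_0,\msB_0)\|_{1,\alpha}\\
&+\|\Phi_{bd}-\Phi_0\|_{X_2}+\|p_{ex}-\bar p(L)\|_{X_1}.
\end{split}
\end{equation}
This is the quantity $\omega_1+\omega_2+\omega_3$ of \cite{BDX}. As in that paper, we assume throughout that
\begin{equation}\label{compat}
\der_2\Phi_{bd}=0\quad\text{at the four corners of }\N.
\end{equation}

\begin{theorem}\label{thm1}
There are $\sigma_1,\varepsilon_1,C>0$, depending only on the data and $\alpha\in(0,1)$, such that the following holds whenever \eqref{compat} is satisfied and $\sigma\le\sigma_1$.
\begin{itemize}
\item[(a)] (Existence) Problem \ref{prob} has a subsonic solution with
\begin{equation}\label{main-est}
\|(\rho,\bu,p)-(\bar\rho,\bar\bu,\bar p)\|_{1,\alpha,\N}^{(-\alpha,\Gamma_w)}+\|\Phi-\Phi_0\|_{2,\alpha,\N}^{(-1-\alpha,\Gamma_w)}\le C\sigma .
\end{equation}
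\item[(b)] (Uniqueness) It is the only solution with
\begin{equation}\label{nbhd}
\|(\rho,\bu,p)-(\bar\rho,\bar\bu,\bar p)\|_\alpha+\|\Phi-\Phi_0\|_{1,\alpha}\le\varepsilon_1,
\end{equation}
and in particular the only one satisfying \eqref{main-est}.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 1]{BDX}, which we quote from the arXiv version. Part (a) is the same. Uniqueness is proved there among solutions satisfying \eqref{main-est}, under two further assumptions: $\alpha>\frac12$, and $(S_{en},\msB_{en}-\Phi_{bd})-(S_0,\msB_0)$ is small in $W^{2,\mu}(\Gamma_0)$ for some $\mu>2$. Neither is needed here.
\end{remark}

\section{Reformulation of the Problem}\label{sec-reform}

\subsection{Stream function formulation and proof of Theorem \ref{thm1}}

Put $\mathbf R=(\bu\cdot\nabla)\bu+\rho^{-1}\nabla p-\nabla\Phi$. When $\Div(\rho\bu)=0$, the second, third and fourth equations of \eqref{EP} read $R_1=0$, $R_2=0$ and $\bu\cdot\nabla\msK=0$. By \eqref{state} we have $di=dp/\rho+T\,dS$ with $T=p/((\gamma-1)c_v\rho)>0$, and therefore
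\[
uR_1+vR_2=\bu\cdot\nabla\msK-T\,\bu\cdot\nabla S .
\]
So for classical flows with $u>0$, the system \eqref{EP} is equivalent to
\begin{gather}
\Div(\rho\bu)=0,\qquad \bu\cdot\nabla S=\bu\cdot\nabla\msK=0,\label{hyp}\\
\der_1(\rho uv)+\der_2(\rho v^2+p)=\rho\,\der_2\Phi,\qquad \Delta\Phi=\rho-b.\label{ell}
\end{gather}

We first solve \eqref{hyp} explicitly. Write
\[
\psi=J_0x_2+\phi,\qquad \Phi=\Phi_0+\Psi,\qquad U=(\phi,\Psi).
\]
For $0<r\le J_0/2$, let $\A(r)$ be the set of $U\in C^{1,\alpha}$ with $\|U\|_{1,\alpha}\le r$ and
\begin{equation}\label{bc-phi}
\phi(0,0)=0,\qquad \der_1\phi=0\ \text{ on }\Gamma_0\cup\Gamma_w .
\end{equation}
Set $\W_0=(S_0,\msB_0)$ and $\W_{en}=(S_{en},\msB_{en}-\Phi_{bd}(0,\cdot))$. Since $\Phi_0=0$ on $\Gamma_0$, we have $\|\W_{en}-\W_0\|_{1,\alpha}\le C\sigma$.

\begin{lemma}\label{lem-transport}
For $U\in\A(J_0/2)$, the problem
\[
\nabla^\perp\psi\cdot\nabla\W=0\ \text{ in }\N,\qquad \W=\W_{en}\ \text{ on }\Gamma_0
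\]
has exactly one solution $\W[U]\in C^1(\N)\cap C(\cN)$. For $U,\tilde U\in\A(J_0/2)$,
\begin{equation}\label{W-est}
\|\W[U]-\W_0\|_{1,\alpha}\le C\sigma,\qquad \|\W[U]-\W[\tilde U]\|_\alpha\le C\sigma\|U-\tilde U\|_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We have $\der_2\psi\ge J_0/2$, and $\psi$ is constant on each wall. Hence the relation $\psi(0,\ell(\rx))=\psi(\rx)$ defines a $C^1$ function $\ell:\cN\to[0,1]$, with $\nabla\ell=\nabla\psi/\der_2\psi(0,\ell)$. This formula bounds first the Lipschitz constant of $\ell$ and then $\|\ell\|_{1,\alpha}$ by $C$. For $0<y<1$, the set $\{\ell=y\}$ is a $C^1$ graph over $[0,L]$ that starts at $(0,y)$, avoids the walls and is tangent to $\nabla^\perp\psi$. So the unique solution is $\W[U]=\W_{en}\circ\ell$, and the first estimate follows.

Let $\tilde\ell$ correspond to $\tilde U$, and put $\chi=\phi-\tilde\phi$ and $\ell_t=t\ell+(1-t)\tilde\ell$. The definitions of $\ell$ and $\tilde\ell$ give $\psi(0,\ell)-\psi(0,\tilde\ell)=\chi-\chi(0,\tilde\ell)$. Consequently
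\[
\W[U]-\W[\tilde U]=\frac{\int_0^1\W_{en}'(\ell_t)\,dt}{\int_0^1\der_2\psi(0,\ell_t)\,dt}\,\bigl(\chi-\chi(0,\tilde\ell)\bigr).
\]
The functions $\ell_t$ are uniformly Lipschitz and the denominator is at least $J_0/2$. Thus the $C^\alpha$ norm of the quotient is at most $C\sigma$, and that of the last factor is at most $C\|\chi\|_\alpha$.
\end{proof}

With $(S,\msK)=\W[U]$, the density is to be found from Bernoulli's law
\begin{equation}\label{bernoulli}
\frac{(\der_1\phi)^2+(J_0+\der_2\phi)^2}{2\rho^2}+i(\rho,S)=\msK+\Phi_0(x_1)+\Psi .
\end{equation}
This is a scalar equation for $\rho$ whose parameters are $x_1$ and the value of
\[
Q[U]=(Q',Q''),\qquad Q'=(U,\nabla U),\quad Q''=\W[U]-\W_0 .
\]
At $Q=0$ it has the root $\bar\rho(x_1)$, where the $\rho$-derivative of the left side is $\bar d/\bar\rho>0$. By the implicit function theorem and the compactness of $[0,L]$, there are $r_0,\varepsilon_0>0$ such that for $|Q|\le r_0$ there is exactly one root with $|\rho-\bar\rho(x_1)|\le\varepsilon_0$. This root is a smooth positive function of $(x_1,Q)$.

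By \eqref{W-est},
\begin{equation}\label{Q-est}
\|Q[U]\|_Y\le C(\|U\|_{Y^+}+\sigma).
\end{equation}
Fix $r_1\in(0,\min(1,J_0/2)]$ so that, for both choices of $Y$, the right side is at most $r_0$ when $\|U\|_{Y^+}\le r_1$ and $\sigma\le r_1$. From now on $\sigma\le r_1$. Each $U\in\A(r_1)$ then \emph{generates a flow}: $(S,\msK)=\W[U]$, the density is the root just described, $\bu=\nabla^\perp\psi/\rho$, and $p$ is given by \eqref{state}. The quantities $\rho,\bu,p$ are smooth functions of $(x_1,Q[U])$ which reduce to the background at $Q=0$, and $u>0$.

\begin{theorem}\label{thm2}
There are $r,\sigma_2\in(0,r_1]$ and $C>0$, depending only on the data and $\alpha$, with the following property. If $\sigma\le\sigma_2$, then exactly one $U\in\A(r)$ generates a flow that satisfies \eqref{ell} in the sense of distributions and the boundary conditions \eqref{bc2}. Moreover, $\|U\|_{X_2}\le C\sigma$.
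\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) Take the flow given by Theorem \ref{thm2}. By \eqref{Q-est} we have $\|Q[U]\|_{X_1}\le C\sigma$, so for small $\sigma$ Lemma \ref{lem-calculus}(b) with $\tilde Q=0$ yields \eqref{main-est}. In particular the flow has the regularity required in Problem \ref{prob}, and \eqref{ell} holds classically. By \eqref{bernoulli}, $\msK=\msB-\Phi$. Hence \eqref{hyp} and \eqref{bc1} hold by construction, and the flow solves Problem \ref{prob}. We choose $\sigma_1\le\sigma_2$ so small that, in addition, \eqref{main-est} implies subsonicity and \eqref{nbhd}, with $\varepsilon_1$ as fixed below.

(b) Consider a solution satisfying \eqref{nbhd}. Since $\Div(\rho\bu)=0$, there is $\psi\in C^{1,\alpha}$ with $\nabla^\perp\psi=\rho\bu$ and $\psi(0,0)=0$. The corresponding $U$ satisfies \eqref{bc-phi} and $\|U\|_{1,\alpha}\le C\varepsilon_1$. Fix $\varepsilon_1\le\varepsilon_0$ so small that $U\in\A(r)$ and $u>0$. Then \eqref{hyp} and Lemma \ref{lem-transport} give $(S,\msK)=\W[U]$, and $\rho$ is the root of \eqref{bernoulli} within $\varepsilon_0$ of $\bar\rho$. So the solution is the flow generated by $U$, and $U$ is unique by Theorem \ref{thm2}.
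\end{proof}

\subsection{Framework for proof of Theorem \ref{thm2}}

By \eqref{bernoulli}, the part of $\rho-\bar\rho$ that is linear in $Q'$ is
\begin{equation}\label{rhodot}
\dot\rho=\dot\rho[U]:=\frac{\bar\rho\Psi-\bar u\,\der_2\phi}{\bar d}.
\end{equation}
The corresponding part of $p-\bar p$ is $\bar c^2\dot\rho$. Let $\Psi_{bd}=\Phi_{bd}-\Phi_0$. For the flow generated by $U\in\A(r_1)$, define
\begin{equation}\label{rhs}
\begin{aligned}
P&=p-\bar p-\bar c^2\dot\rho,\qquad \bF=\bigl((\bar u-u)\der_1\phi,\ \rho v^2+P\bigr),\\
f_1&=-(\rho-\bar\rho)\der_2\Psi,\qquad f_2=\rho-\bar\rho-\dot\rho-(b-b_0),\\
g&=\frac{\bar\rho}{\bar u}\Psi_{bd}-\frac{\bar d}{\bar u\bar c^2}\,(p_{ex}-\bar p-P)\quad\text{on }\Gamma_L .
\end{aligned}
\end{equation}
From $\rho v=-\der_1\phi$ and \eqref{rhodot} we obtain the exact identities
\[
\rho uv=F_1-\bar u\,\der_1\phi,\qquad \rho v^2+p-\bar p-\bar\rho\Psi=F_2-\bar u\,\der_2\phi+\bar u^2\dot\rho .
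\]
The background does not depend on $x_2$, so \eqref{ell} is equivalent to
\begin{equation}\label{lin}
\begin{cases}
\Div(\bar u\nabla\phi)-\der_2\bigl(\bar u^2\dot\rho[U]\bigr)=\Div\bF+f_1,\\
\Delta\Psi-\dot\rho[U]=f_2 .
\end{cases}
\end{equation}
If $\Psi=\Psi_{bd}$ on $\Gamma_L$, then $g=\der_2\phi+\bar d(p-p_{ex})/(\bar u\bar c^2)$ there. So \eqref{bc2} is equivalent to
\begin{equation}\label{lin-bc}
\Psi=\Psi_{bd}\ \text{ on }\Gamma_0\cup\Gamma_L,\qquad \der_2\Psi=0\ \text{ on }\Gamma_w,\qquad \der_2\phi=g\ \text{ on }\Gamma_L .
\end{equation}
Finally, \eqref{bc-phi} and \eqref{compat} imply
\begin{equation}\label{lin-compat}
F_1=0\ \text{ on }\Gamma_0\cup\Gamma_w,\qquad \der_2\Psi_{bd}=0\ \text{ at the corners of }\N.
\end{equation}
We shall iterate by freezing the right sides, using the following linear result.

\begin{proposition}\label{prop}
Let $\bF,g\in Y$, $f_1,f_2\in C^\alpha$ and $\Psi_{bd}\in Y^+$ be any functions satisfying \eqref{lin-compat}. Then exactly one $U\in C^{1,\alpha}$ satisfies \eqref{lin} in the sense of distributions together with \eqref{bc-phi} and \eqref{lin-bc}. Moreover,
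\begin{equation}\label{lin-est}
\|U\|_{Y^+}\le C\bigl(\|\bF\|_Y+\|(f_1,f_2)\|_\alpha+\|g\|_Y+\|\Psi_{bd}\|_{Y^+}\bigr).
\end{equation}
\end{proposition}

\section{Proof of Proposition \ref{prop}}\label{sec-linear}

\subsection{A scalar equation in the rectangle}

\begin{lemma}\label{lem-scalar}
Let $A=\operatorname{diag}(a_1,a_2)$, where the $a_j$ are smooth positive functions of $x_1\in[0,L]$. Let $\bG\in Y$ and $h\in L^2(\N)$, and assume one of the following:
\begin{itemize}
\item[(I)] $\Gamma_D=\Gamma_w\cup\Gamma_L$, and $G_1=0$ on $\Gamma_0\cup\Gamma_w$;
\item[(II)] $\Gamma_D=\Gamma_0\cup\Gamma_L$, and $G_2=0$ on $\Gamma_w$.
\end{itemize}
Suppose that $w\in H^1(\N)$ vanishes on $\Gamma_D$ and that
\begin{equation}\label{scalar-weak}
\int_\N(A\nabla w-\bG)\cdot\nabla\zeta+h\zeta\,d\rx=0
\end{equation}
for all $\zeta\in H^1(\N)$ vanishing on $\Gamma_D$. Then, with $C=C(A,L,\alpha)$:
\begin{itemize}
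\item[(a)] $\|w\|_\alpha\le C(\|\bG\|_\alpha+\|h\|_{L^2})$.
\item[(b)] If $h\in C^\alpha$, then $\|w\|_{Y^+}\le C(\|\bG\|_Y+\|h\|_\alpha)$, and the normal derivative of $w$ vanishes on $\Gamma_0$ in case {\rm(I)} and on $\Gamma_w$ in case {\rm(II)}.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. Reflection.} Extend $w$ and $h$ to $2$-periodic functions of $x_2$, odd in case (I) and even in case (II). In case (I), also extend $w$, $h$ and $A$ evenly across $x_1=0$. Extend each $G_j$ with the parities of $\der_jw$. The extensions live on the cylinder
\[
Z=I\times(\R/2\mathbb Z),\qquad I=(-L,L)\ \text{ in case (I)},\quad I=(0,L)\ \text{ in case (II)}.
\]
By hypothesis, $w$, $G_1$ and $G_2$ are reflected oddly only across sides on which they vanish. Hence $w\in H_0^1(Z)$ and $\bG\in C^\alpha(\overline Z)$, with comparable norms, and $A$ is Lipschitz.

Split a test function in $H^1_0(Z)$ into its parts of each parity. Only the part with the parities of $w$ contributes to the integral \eqref{scalar-weak} taken over $Z$, and this part vanishes on $\Gamma_D$. Thus $w$ is the weak solution of
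\begin{equation}\label{dirichlet}
\Div(A\nabla w)=\Div\bG+h\ \text{ in }Z,\qquad w=0\ \text{ on }\der Z .
\end{equation}

\emph{Step 2. Unweighted estimates.} The map $\rx\mapsto(2L+x_1)(\cos\pi x_2,\sin\pi x_2)$ turns \eqref{dirichlet} into a problem of the same form on an annulus. On a smooth bounded domain, and for a Lipschitz uniformly elliptic matrix, the weak solution of such a problem satisfies
\[
\|w\|_{C^{1,\alpha}}\le C(\|\bG\|_{C^\alpha}+\|h\|_{L^\infty}),\qquad\text{and}\quad \|w\|_{H^2}\le C\|h\|_{L^2}\ \text{ if }\bG=0 .
\]
These are \cite[Theorems 8.16, 8.33, 8.34]{GT} and \cite[Theorem 8.12]{GT}, respectively. Write $w$ as the sum of the solutions with data $(\bG,0)$ and $(0,h)$. Since $H^2\subset C^\alpha$ in two dimensions, we get (a). The first estimate gives (b) for $Y=C^\alpha$, and the normal derivative vanishes because $w$ is $C^1$ and even across the sides in question.

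\emph{Step 3. The weighted estimate.} Normalize $\|\bG\|_{X_1}+\|h\|_\alpha\le1$, so that $\|w\|_{1,\alpha}\le C$. In $\Omega=I\times(0,1)$ the field $\bG$ is locally Lipschitz. So $w\in H^2_{loc}(\Omega)$ by \cite[Theorem 8.8]{GT}, and
\begin{equation}\label{nondiv}
a_1\der_1^2w+a_2\der_2^2w=k:=\Div\bG+h-a_1'\der_1w .
\end{equation}
We have $\|k\|_{X_0}\le C$. In case (I), $k$ is even in $x_1$, so it obeys the same bounds on all of $\Omega$. Since the coefficients and $k$ are locally $C^\alpha$ in $\overline I\times(0,1)$, the function $w$ is locally $C^{2,\alpha}$ there \cite[Theorem 9.19, Lemma 6.18]{GT}.

Given $\rx\in\N$, set $s=\frac14\min(1,L)\delta_\rx$ and $D_t=\Omega\cap B_t(\rx)$. The disc $B_{2s}(\rx)$ stays at distance at least $2s$ from the walls and meets at most one vertical side of $\Omega$. Let $w_0$ be the first order Taylor polynomial of $w$ at a point of $\overline{D_{2s}}$, chosen on that side if there is one. Then $w-w_0$ solves \eqref{nondiv}, vanishes on that side, and is bounded by $Cs^{1+\alpha}$ in $D_{2s}$. With $[\,\cdot\,]_{\alpha,D}$ denoting the H\"older seminorm on $D$, the interior and flat boundary Schauder estimates \cite[Theorem 6.2, Lemma 6.4]{GT} give
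\begin{multline*}
s^2\sup_{D_s}|D^2w|+s^{2+\alpha}[D^2w]_{\alpha,D_s}\\
\le C\Bigl(\sup_{D_{2s}}|w-w_0|+s^2\sup_{D_{2s}}|k|+s^{2+\alpha}[k]_{\alpha,D_{2s}}\Bigr)\le Cs^{1+\alpha}.
\end{multline*}
Hence $|D^2w(\rx)|\le C\delta_\rx^{\alpha-1}$ for every $\rx\in\N$, and
\[
\delta_{\rx,\ry}\,|D^2w(\rx)-D^2w(\ry)|\le C|\rx-\ry|^\alpha\qquad\text{if }|\rx-\ry|<s .
\]
If $|\rx-\ry|\ge s$, the same inequality follows from the pointwise bound. So $\|w\|_{X_2}\le C$.
\end{proof}

\subsection{Boundary value problem for the linear system}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\Lambda$ be the sum of the norms on the right of \eqref{lin-est}.

\emph{Step 1. The weak solution.} Define $U^*=(\phi^*,\Psi^*)$ by
\[
\phi^*=\int_0^{x_2}g(t)\,dt,\qquad \Psi^*=\Bigl(1-\frac{x_1}{L}\Bigr)\Psi_{bd}(0,x_2)+\frac{x_1}{L}\Psi_{bd}(L,x_2).
\]
Then $\|U^*\|_{Y^+}\le C\Lambda$, and $U^*$ satisfies \eqref{bc-phi} and \eqref{lin-bc}. Put
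\[
\mathcal H=\{(\zeta,\eta)\in H^1(\N)^2:\ \zeta=0\text{ on }\Gamma_w\cup\Gamma_L,\ \ \eta=0\text{ on }\Gamma_0\cup\Gamma_L\}.
\]
Integrate the tangential derivative of $\phi$ along the lower wall, the exit and the upper wall. This shows that, for $U\in C^{1,\alpha}$, the conditions \eqref{bc-phi} and \eqref{lin-bc} amount to
\begin{equation}\label{bc-split}
U-U^*\in\mathcal H,\qquad \der_1\phi=0\ \text{ on }\Gamma_0,\qquad \der_2\Psi=0\ \text{ on }\Gamma_w .
\end{equation}

Suppose that $U\in C^{1,\alpha}$ is a solution, and let $V=(\zeta,\eta)\in\mathcal H$. Test the two equations \eqref{lin} with $\zeta$ and $J_0\eta$. The fluxes $\bar u\nabla\phi-(0,\bar u^2\dot\rho)-\bF$ and $\nabla\Psi$ are continuous on $\cN$ with bounded divergence, so the divergence theorem applies. The boundary terms vanish by \eqref{lin-compat} and \eqref{bc-split}. We get
\begin{equation}\label{weak}
\mathfrak L[U,V]=\int_\N\bF\cdot\nabla\zeta-f_1\zeta-J_0f_2\eta\,d\rx\qquad\text{for all }V\in\mathcal H,
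\end{equation}
where
\[
\mathfrak L[U,V]=\int_\N\bar u\nabla\phi\cdot\nabla\zeta+J_0\nabla\Psi\cdot\nabla\eta+\dot\rho[U]\,(J_0\eta-\bar u^2\der_2\zeta)\,d\rx .
\]
Since $J_0=\bar\rho\bar u$, the last bracket equals $\bar u\bar d\,\dot\rho[V]$. Therefore
\begin{equation}\label{coercive}
\mathfrak L[V,V]=\int_\N\bar u|\nabla\zeta|^2+J_0|\nabla\eta|^2+\bar u\bar d\,\dot\rho[V]^2\,d\rx ,
\end{equation}
and $\mathfrak L$ is coercive on $\mathcal H$ by Poincar\'e's inequality. By the Lax-Milgram theorem, \eqref{weak} has exactly one solution $U\in U^*+\mathcal H$, and $\|U\|_{H^1}\le C\Lambda$. This proves uniqueness. It remains to show that this weak solution is regular.

\emph{Step 2. Regularity.} Taking $\zeta=0$ in \eqref{weak}, we see that $\Psi-\Psi^*$ satisfies \eqref{scalar-weak} in case (II), with
\[
A=\mathrm{Id},\qquad \bG=-\nabla\Psi^*,\qquad h=\dot\rho[U]+f_2 .
\]
Since $\|h\|_{L^2}\le C\Lambda$, Lemma \ref{lem-scalar}(a) gives $\|\Psi\|_\alpha\le C\Lambda$. Taking $\eta=0$, we see that $\phi-\phi^*$ satisfies \eqref{scalar-weak} in case (I), with
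\[
A=\operatorname{diag}\Bigl(\bar u,\frac{\bar u\bar c^2}{\bar d}\Bigr),\qquad
\bG=\Bigl(F_1,\ F_2+\frac{\bar\rho\bar u^2\Psi-\bar u\bar c^2g}{\bar d}\Bigr),\qquad h=f_1 .
\]
In both cases the hypothesis on $\bG$ follows from \eqref{lin-compat}.

Now use Lemma \ref{lem-scalar}(b) three times. The equation for $\phi$ gives $\|\phi\|_{1,\alpha}\le C\Lambda$, and hence $\|\dot\rho[U]\|_\alpha\le C\Lambda$. The equation for $\Psi$ then gives $\|\Psi\|_{Y^+}\le C\Lambda$. The equation for $\phi$ finally gives $\|\phi\|_{Y^+}\le C\Lambda$. The same lemma supplies the two Neumann conditions in \eqref{bc-split}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $U\in\A(r_1)$, compute $\bF,f_1,f_2,g$ from \eqref{rhs}. They belong to $C^\alpha$ and satisfy \eqref{lin-compat}. Let $\T U$ be the solution of the linear problem with these right sides, given by Proposition \ref{prop}. The flow generated by $U$ satisfies \eqref{ell} and \eqref{bc2} if and only if $\T U=U$.

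\emph{Step 1. Two estimates.} The vector
\[
\Theta[U]=(P,\ \bF,\ f_1,\ \rho-\bar\rho-\dot\rho)
\]
is a smooth function of $x_1$ and $Q[U]=(Q',Q'')$, and this function depends only on the data. By the choice of $\dot\rho$, it vanishes at $Q=0$ together with its derivative in $Q'$. Thus its linear part involves only $Q''=\W[U]-\W_0$.

Let $r\le r_1$ and $U,\tilde U\in\A(r)$. Lemma \ref{lem-calculus}(b) with $Y=C^\alpha$, together with \eqref{W-est} and \eqref{Q-est}, gives
\begin{align*}
\|\Theta[U]-\Theta[\tilde U]\|_\alpha&\le C(r+\sigma)\|Q[U]-Q[\tilde U]\|_\alpha+C\|\W[U]-\W[\tilde U]\|_\alpha\\
&\le C(r+\sigma)\|U-\tilde U\|_{1,\alpha}.
\end{align*}
If also $\|U\|_{X_2}\le r_1$, the same lemma with $Y=X_1$ and $\tilde Q=0$ gives
\[
\|\Theta[U]\|_{X_1}\le C\|Q[U]\|_{X_1}^2+C\|\W[U]-\W_0\|_{X_1}\le C(\|U\|_{X_2}^2+\sigma).
\]
The remaining terms of \eqref{rhs} involve $b-b_0$, $\Psi_{bd}$ and $p_{ex}-\bar p$. They do not depend on $U$, and by \eqref{sigma} they contribute at most $C\sigma$ to \eqref{lin-est}. So Proposition \ref{prop} yields
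\begin{align}
\|\T U-\T\tilde U\|_{1,\alpha}&\le C_1(r+\sigma)\|U-\tilde U\|_{1,\alpha},\label{contract}\\
\|\T U\|_{X_2}&\le C_1(\sigma+\|U\|_{X_2}^2)\qquad\text{if }\|U\|_{X_2}\le r_1,\label{bound}
\end{align}
with $C_1\ge1$ independent of $r$ and $\sigma$. Enlarge $C_1$ so that also $\|\cdot\|_{1,\alpha}\le C_1\|\cdot\|_{X_2}$.

\emph{Step 2. The fixed point.} Choose
\[
r=\min\Bigl(r_1,\frac1{4C_1}\Bigr),\qquad \sigma_2=\frac{r}{2C_1^2},
\]
and let $\sigma\le\sigma_2$. The factor in \eqref{contract} is then at most $\frac12$, so $\T$ has at most one fixed point in $\A(r)$.

Suppose that $U$ satisfies \eqref{bc-phi} and $\|U\|_{X_2}\le2C_1\sigma$. Then $U\in\A(r)$, $\|U\|_{X_2}\le r_1$ and $\|U\|_{X_2}^2\le2r\sigma\le\sigma$. By \eqref{bound}, $\|\T U\|_{X_2}\le2C_1\sigma$, and $\T U$ satisfies \eqref{bc-phi} by definition. Hence the iterates $U_0=0$, $U_{n+1}=\T U_n$ stay in $\A(r)$ and obey $\|U_n\|_{X_2}\le2C_1\sigma$. By \eqref{contract} they converge in $C^{1,\alpha}$ to a fixed point $U\in\A(r)$. By the Arzel\`a-Ascoli theorem their second derivatives converge locally uniformly in $\N$, so $\|U\|_{X_2}\le2C_1\sigma$.
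\end{proof}

\end{document}
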